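\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\Wp}{W_{\rm per}}

\begin{document}
\title[Exact Lifshitz asymptotics for L\'evy alloy-type models]
{Exact Lifshitz asymptotics for continuous Anderson models driven by L\'evy operators}
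\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term of $\log\ell(\lambda)$ as $\lambda\searrow0$, where $\ell$ is the integrated density of states of $\Phi(-\Delta)+\sum_{i\in\Z^d}q_iW(\cdot-i)$, $\Phi$ is a Bernstein function of order $\alpha/2$ at zero, and $\int W=1$. If $\alpha<d$, then for every non-degenerate distribution function $F$ of the $q_i$ whose support begins at zero,
\[
\log\ell(\lambda)\sim-\inf\Big\{\int_{\R^d}|\log F(v(x))|\,dx:\ \inf\operatorname{spec}(\Phi(-\Delta)+v)\leq s_\lambda\Big\}.
\]
Here $s_\lambda$ is the constant value of the couplings for which the ground state energy equals $\lambda$. If $\alpha\geq d$, the formula holds when $|\log F|$ is asymptotically convex at zero, and it fails for some $F$. For regular distributions we evaluate the infimum in terms of the optimal Faber--Krahn, Gagliardo--Nirenberg and logarithmic Sobolev constants.
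\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Phi$ be a Bernstein function with $\Phi(0+)=0$. We study the operator
\[
H^\omega=\Phi(-\Delta)+V^\omega,\qquad V^\omega(x)=\sum_{i\in\Z^d}q_i(\omega)W(x-i),
\]
in $L^2(\R^d)$. Here $W\geq0$ is the single-site potential, and the $q_i$ are independent copies of a random variable $q\geq0$ on a probability space $(\Omega,\mathcal A,\Q)$. The kinetic term may be the Laplacian, one of its fractional powers, or a quasi-relativistic Hamiltonian. We write $\ell(\lambda)$ for the integrated density of states (IDS) of $H^\omega$, and
\[
F(s)=\Q[q\leq s],\qquad G(s)=|\log F(s)|,\qquad G(\infty)=0.
\]

Lifshitz \cite{Lif} predicted that near the bottom of the spectrum the IDS is governed by rare large regions of low potential. For Poissonian potentials the leading term of $\log\ell(\lambda)$, with its constant, was found by Nakao \cite{Nak} and Pastur \cite{Pas} for the Laplacian, and by Okura \cite{Oku} for L\'evy operators. For alloy-type potentials and the Laplacian, Kirsch and Martinelli \cite{KM} and Kirsch and Simon \cite{KS} identified the limit of $\log|\log\ell(\lambda)|/\log\lambda$. Kaleta and Pietruska-Pa{\l}uba \cite{KP1} obtained the sharp constant for $(-\Delta)^{\alpha/2}$ when $F(0)>0$ and $W$ is bounded and compactly supported. In \cite{KP2}, which is our starting point, they allowed general $\Phi$ and $F(0)=0$, and proved that
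\begin{equation}\label{eq:old}
c\,\lambda^{-d/\alpha}G(D_1\lambda)\leq|\log\ell(\lambda)|\leq C\lambda^{-d/\alpha}G(D_2\lambda)
\end{equation}
for small $\lambda$ and some constants $c,C,D_1,D_2>0$. Bounds of the same type hold on nested fractals \cite{BKOP}.

More is known for the discrete Laplacian on $\Z^d$. Biskup and K\"onig \cite{BK} found the sharp Lifshitz constant under a scaling assumption which corresponds to regular variation of $G$. Van der Hofstad, K\"onig and M\"orters \cite{HKM} found the moment asymptotics of the parabolic Anderson model for a class of thinner tails, where the logarithmic Sobolev inequality appears. Metzger \cite{Met} treated these classes together, without sharp constants. All three papers assume that the tail is regular. We know of no earlier formula for the leading term that applies to arbitrary distributions, and of no sharp constant for the continuous alloy-type model with $F(0)=0$.

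Our assumptions are the following.
\begin{itemize}
\item[\bf(B)] $\Phi$ is a Bernstein function, $\Phi(x)/\log x\to\infty$ as $x\to\infty$, and $\Phi(x)\asymp x^{\alpha/2}$ on $(0,1]$ for some $\alpha\in(0,2]$.
\item[\bf(Q)] $q\geq0$ is not a.s.\ constant, and $F(s)>0$ for all $s>0$.
\item[\bf(W)] $W\geq0$ is in the Kato class of $\Phi(-\Delta)$ and $\int W=1$. Either $W$ has compact support, or $\mathbb E^\Q q<\infty$ and $W(x)\leq C|x|^{-\beta}$ for large $|x|$, with some $\beta>d+\alpha$.
\end{itemize}
The condition $\int W=1$ is only a normalisation, since a constant factor can be moved from $W$ to $q$. The assumptions are weaker than those of \cite{KP2}, where $\Phi$ is a complete Bernstein function, $F$ is continuous near zero, and $W\in L^2$ has compact support.

Let $\cE$ be the quadratic form of $\Phi(-\Delta)$. For measurable $v$ bounded from below put $\Sigma(v)=\inf\{\cE(f)+\int vf^2:\|f\|_2=1\}$. The \emph{rate function} is
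\begin{equation}\label{eq:I}
I(s)=\inf\Big\{\int_{\R^d}G(v(x))\,dx:\quad v:\R^d\to[0,\infty],\ \ \Sigma(v)\leq s\Big\}.
\end{equation}
Let $\Wp=\sum_iW(\cdot-i)$, and let $E(s)$ be the lowest eigenvalue of $\Phi(-\Delta)+s\Wp$ on the torus $\R^d/\Z^d$. Near zero, $E$ is continuous and strictly increasing, and $E(s)\sim s$. For small $\lambda$ we define $s_\lambda$ by $E(s_\lambda)=\lambda$. One part of the main theorem uses the condition
\begin{itemize}
\item[\bf(C)] there is a convex function $G_1$ on $(0,1)$ with $G(s)/G_1(s)\to1$ as $s\searrow0$.
\end{itemize}
It holds if $F(0)>0$, if $F$ is log-concave near zero, and for all distributions in Theorem \ref{th:explicit}.

\begin{theorem}\label{th:main}
Assume {\bf(B)}, {\bf(Q)} and {\bf(W)}.
\begin{itemize}
\item[(a)] If $\alpha<d$, or if {\bf(C)} holds, then
\begin{equation}\label{eq:main}
\lim_{\lambda\searrow0}\frac{\log\ell(\lambda)}{I(s_\lambda)}=-1.
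\end{equation}
\item[(b)] In all cases $\limsup_{\lambda\searrow0}\log\ell(\lambda)/I(s_\lambda)\leq-1$. Moreover, for every $\eps\in(0,1)$ and all sufficiently small $\lambda$,
\[
I((1+\eps)\lambda)\leq|\log\ell(\lambda)|\leq I((1-\eps)\lambda).
\]
\item[(c)] If $\alpha\geq d$, then for every such $\Phi$ and $W$ there is a bounded $q$ satisfying {\bf(Q)} for which $\liminf_{\lambda\searrow0}\log\ell(\lambda)/I(s_\lambda)=-\infty$.
\end{itemize}
\end{theorem}

Thus \eqref{eq:main} holds for all distributions if and only if $\alpha<d$. Part (b) and Lemma \ref{lem:rate}(a) imply \eqref{eq:old}. For $\alpha\geq d$ and distributions violating {\bf(C)}, we prove nothing beyond (b) and (c).

\begin{remark}[Interpretation]
The probability that $q_i\leq v(i)$ for all $i$ is about $\exp(-\int G(v))$. So \eqref{eq:main} says that, on the logarithmic scale, the IDS is the probability of the cheapest profile that produces a state of energy $\lambda$. This is the optimal fluctuation principle of the physics literature \cite{Lif,FL}. The single-site potential enters only through $s_\lambda$. Although $s_\lambda\sim\lambda$, in general $s_\lambda$ cannot be replaced by $\lambda$; see Example \ref{ex}(3).
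\end{remark}

To evaluate $I$, let $\cE_\alpha$ be the form of $(-\Delta)^{\alpha/2}$ and let $\lambda_{d,\alpha}$ be its principal Dirichlet eigenvalue in the unit ball $B_1$. With infima over $f\in C_c^\infty(\R^d)$, $\|f\|_2=1$, define
\begin{align*}
K_0&=|B_1|\,\lambda_{d,\alpha}^{d/\alpha},\\
K_\gamma&=\frac{(\gamma+d/\alpha)^{\gamma+d/\alpha}}{\gamma^\gamma(d/\alpha)^{d/\alpha}}\,
\inf_f\ \cE_\alpha(f)^{d/\alpha}\,\|f\|_{2\gamma/(1+\gamma)}^{2\gamma}\qquad(0<\gamma<\infty),\\
K_\infty&=(\e\alpha/d)^{d/\alpha}\,\inf_f\ \cE_\alpha(f)^{d/\alpha}\exp\Big(-\int f^2\log f^2\Big).
\end{align*}
These constants are positive and finite. For $\alpha=2$ the sharp Euclidean logarithmic Sobolev inequality \cite{LL} gives $K_\infty=(\pi\e^2)^{d/2}$.

\begin{theorem}\label{th:explicit}
Assume {\bf(B)}, {\bf(Q)}, {\bf(W)}, and that $\Phi(x)\sim c_\Phi x^{\alpha/2}$ as $x\searrow0$.
\begin{itemize}
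\item[(a)] If $G$ is regularly varying at zero with index $-\gamma$, $0\leq\gamma<\infty$, then
\[
\log\ell(\lambda)\sim-K_\gamma\,(c_\Phi/\lambda)^{d/\alpha}\,G(\lambda),\qquad\lambda\searrow0.
\]
\item[(b)] Suppose that there is a positive function $a(s)=o(s)$ such that $G(s+ua(s))/G(s)\to\e^{-u}$ as $s\searrow0$, for every $u\in\R$. Then
\[
\log\ell(\lambda)\sim-K_\infty\,\big(c_\Phi/a(s_\lambda)\big)^{d/\alpha}\,G(s_\lambda),\qquad\lambda\searrow0.
\]
\end{itemize}
\end{theorem}

The hypothesis on $\Phi$ is automatic for $\alpha=2$, because $\Phi(x)/x$ is monotone. The hypothesis in (b) defines de Haan's class $\Gamma$ \cite{BGT}. The following list covers the four types of distributions considered in \cite{KP2}; see Section \ref{sec:examples} for details.

\begin{example}\label{ex}
Let $c_\Phi=1$.
\begin{itemize}
\item[(1)] If $F(0)>0$, then $\log\ell(\lambda)\sim-K_0G(0)\lambda^{-d/\alpha}$. If $F(s)=s^{p+o(1)}$ with $p>0$, then $\log\ell(\lambda)\sim-pK_0\lambda^{-d/\alpha}\log(1/\lambda)$.
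\item[(2)] If $F(s)=\exp(-s^{-\gamma})$, then $\log\ell(\lambda)\sim-K_\gamma\lambda^{-d/\alpha-\gamma}$.
\item[(3)] If $F(s)=\exp(1-\e^{1/s})$, then $\log\ell(\lambda)\sim-K_\infty\e^{-\sigma}\lambda^{-2d/\alpha}\e^{1/\lambda}$, where
\[
\sigma=\sum_{k\in\Z^d\setminus\{0\}}\frac{1}{\Phi(4\pi^2|k|^2)}\Big|\int W(x)\e^{-2\pi{\rm i}k\cdot x}dx\Big|^2.
\]
\end{itemize}
\end{example}

We work with the IDS directly and use no Tauberian theorem. The difficulty is that $G$ may vary arbitrarily fast, so an error $o(\lambda)$ in the energy can change $I$ beyond recognition. We first factor out the ground state of the periodic operator with coupling $s_\lambda$. This leaves a problem at energy zero in which all errors are relative (Proposition \ref{prop:comp}). A virial inequality then shows that such errors are absorbed by a slight dilation of the profile (Proposition \ref{prop:stab}). When $F(0)=0$, the probabilistic part reduces to the fact that $G(q)$ is stochastically dominated by an exponential variable.

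Several of the tools are standard. The ground state transform was used for Lifshitz tails by Mezincescu \cite{Mez}, and its non-local form appears in \cite{FLS}. Localisation to boxes and variational formulas over potentials are used in \cite{BK,HKM}. The duality between optimal potentials and the Gagliardo--Nirenberg and logarithmic Sobolev inequalities is known; see \cite{DFLP}.

Section \ref{sec:prel} contains the preliminaries. The upper and lower bounds for $\ell$ are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the two theorems in Section \ref{sec:asymp}.

\subsection*{Convention concerning constants}
Unnumbered constants $c,C>0$ may change from line to line. They never depend on $s$, $\lambda$ or $L$. Functions are real, and \emph{normalised} means $\|f\|_2=1$. We write $B_r=\{|x|<r\}$, $\Lambda_L=(-L,L)^d$, $Q_i=i+[-\frac12,\frac12)^d$ and $W_i=W(\cdot-i)$.

\section{Bernstein functions and the associated Schr\"odinger operators}\label{sec:prel}

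\subsection{The form of $\Phi(-\Delta)$}

Put $\Psi(\xi)=\Phi(|\xi|^2)$. There are $b\geq0$ and a radial L\'evy density $\nu$ such that
\[
\cE(f)=\int\Psi|\hat f|^2=b\int|\nabla f|^2+\frac12\iint(f(x)-f(y))^2\nu(x-y)\,dx\,dy;
\]
see \cite{SSV}. Truncating $f$, or taking its absolute value, does not increase $\cE(f)$. Let $\cD$ be the class of bounded, compactly supported $f$ with $\cE(f)<\infty$.

The kernel $p_t$ of $P_t=\e^{-t\Phi(-\Delta)}$ is bounded, by {\bf(B)}. It is a mixture of Gaussian kernels, so it is symmetric decreasing. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. If $v\leq t$ is bounded and $|\{v<t\}|<\infty$, let $v_*=t-(t-v)^*$. This function is radially nondecreasing and equimeasurable with $v$. The Riesz and Hardy--Littlewood inequalities \cite[Ch.~3]{LL} give
\begin{equation}\label{eq:rearr}
\cE(f^*)\leq\cE(f),\qquad\int\theta(v_*)(f^*)^2\leq\int\theta(v)f^2\quad\text{for continuous nondecreasing }\theta.
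\end{equation}

The dilation $f_\rho(x)=\rho^{-d/2}f(x/\rho)$ satisfies $\cE(f_\rho)=\int\Psi(\xi/\rho)|\hat f(\xi)|^2d\xi$. By concavity, $\Phi(\rho x)\leq\rho\Phi(x)$ for $\rho\geq1$. There is also $\vartheta>0$ such that
\begin{equation}\label{eq:gain}
\Psi(\xi/\rho)\leq\rho^{-\vartheta}\Psi(\xi),\qquad|\xi|\leq1,\ \rho\geq1.
\end{equation}
Indeed, {\bf(B)} gives $M>1$ with $\Phi(Mx)\geq2\Phi(x)$ for $x\leq1/M$. Concavity then gives $(M-1)x\Phi'(x)\geq\Phi(x)$ for these $x$. Since $\Phi'>0$, we get $x\Phi'(x)\geq c\Phi(x)$ on $(0,1]$, and \eqref{eq:gain} follows by integration.

We write $f=f^\flat+f^\sharp$, where $f^\flat$ has Fourier transform $\hat f\one_{[-\pi,\pi]^d}$. Then
\begin{equation}\label{eq:split}
\cE_\alpha(f^\flat)+\|f^\sharp\|_2^2+\cE(f^\sharp)\leq C\cE(f).
\end{equation}

Fix $\chi\in C_c^\infty(\Lambda_1)$ with $\sum_{k\in\Z^d}\chi(\cdot-k)^2=1$, and put $\chi_{L,k}(x)=\chi(x/L-k)$.

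\begin{lemma}\label{lem:basic}
Let $f$ be normalised and let $L>0$.
\begin{itemize}
\item[(a)] We have $\int_{|z|>L}\nu\leq C\Phi(L^{-2})$. If $|\zeta|\leq1$ and $\zeta$ is $(M/L)$-Lipschitz, then $\cE(\zeta f)\leq2\cE(f)+C_M\Phi(L^{-2})$.
\item[(b)] We have $\sum_k\cE(\chi_{L,k}f)\leq\cE(f)+C\Phi(L^{-2})$. If $U$ is bounded and $L\geq1$, there is a normalised $g$, supported in a ball of radius $L/2$, with
\[
\cE(g)+\int Ug^2\leq\cE(f)+\int Uf^2+CL^{-\alpha}.
\]
\item[(c)] If $\int_Df^2\geq\frac12$, then $\cE(f)\geq c\,\Phi(|D|^{-2/d})$. For fixed $R$, $\int_{B_R}f^2\to0$ uniformly as $\cE(f)\to0$. If $\alpha<d$, then $\int_{B_R}f^2\leq C_R\cE(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Averaging $\Psi(\xi)=b|\xi|^2+\int(1-\cos\xi\cdot z)\nu(z)dz$ over $|\xi|\leq1/L$ gives
\[
bL^{-2}+\int(1\wedge|z|^2L^{-2})\nu(z)\,dz\leq C\Phi(L^{-2}).
\]
Together with the Leibniz rule this proves (a). It also bounds the right-hand side of the localisation identity
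\[
\sum_k\cE(\chi_{L,k}f)-\cE(f)=b\int\sum_k|\nabla\chi_{L,k}|^2f^2+\frac12\iint\sum_k(\chi_{L,k}(x)-\chi_{L,k}(y))^2f(x)f(y)\nu(x-y)\,dx\,dy.
\]
To obtain $g$, use the partition at scale $L/(2\sqrt d)$ and take a piece whose Rayleigh quotient is at most the weighted average.

For (c), split $f$ at frequency $\rho$. Estimating the low part in $L^\infty$ and the high part in $L^2$, we get
\[
\|f\|_{L^2(D)}\leq C(|D|\rho^d)^{1/2}+(\cE(f)/\Phi(\rho^2))^{1/2}.
\]
The choice $\rho=c|D|^{-1/d}$ gives the first claim, and a small fixed $\rho$ gives the second. If $\alpha<d$, then $1/\Psi$ is locally integrable, so $\|f^\flat\|_\infty^2\leq C\cE(f)$. With \eqref{eq:split} this gives the third claim.
\end{proof}

\subsection{Dirichlet operators and the integrated density of states}

Recall that $W\geq0$ is in the Kato class if $\sup_x\int_0^tP_uW(x)\,du\to0$ as $t\searrow0$. Such potentials are form bounded, and the Feynman--Kac formula holds for them \cite{CMS,DC}. Under {\bf(W)}, $V^\omega$ is a.s.\ locally in the Kato class. For a nonnegative sequence $\mathbf v=(v_i)$ write
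\[
\fh_{\mathbf v}(g)=\cE(g)+\sum_iv_i\int W_ig^2.
\]
For an open cube $\Lambda$, let $H^\omega_\Lambda$ be the operator given by the closure of $\fh_{\mathbf q}$ on $C_c^\infty(\Lambda)$. By mollification, its form domain contains every element of $\cD$ supported in $\Lambda$. Let $\lambda_1^\omega(\Lambda)$ be its lowest eigenvalue, and let $N^\omega(\Lambda,\lambda)$ count its eigenvalues in $[0,\lambda]$.

The IDS is the vague limit of the measures with distribution functions $|\Lambda|^{-1}\mathbb E^\Q N^\omega(\Lambda,\cdot)$, as lattice cubes $\Lambda$ increase to $\R^d$. Its existence follows from the Feynman--Kac formula, stationarity and $V^\omega\geq0$; see \cite[Section 3]{KP1} and \cite[Section 2.6]{KP2}.

\begin{lemma}\label{lem:ids}
There are constants $A_0,c,C>0$, depending only on $\Phi$ and $d$, such that for all integers $L\geq1$ and all $\lambda\in(0,1]$,
\[
cL^{-d}\,\Q\big[\lambda_1^\omega(\Lambda_L)\leq\lambda-A_0L^{-\alpha}\big]\leq\ell(\lambda)\leq C\,\Q\big[\lambda_1^\omega(\Lambda_L)\leq\lambda+A_0L^{-\alpha}\big].
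\]
\end{lemma}

\begin{proof}
The map $g\mapsto(\chi_{L,k}g)_k$ is an isometry. Lemma \ref{lem:basic}(b) and the min-max principle give, for $A_0$ large,
\[
N^\omega(\Lambda,\lambda+L^{-\alpha})\leq\sum_kN^\omega(\Lambda_L+Lk,\lambda+A_0L^{-\alpha}).
\]
The sum runs over the $(1+o(1))|\Lambda|L^{-d}$ cubes that meet $\Lambda$. Also $N^\omega(\Lambda_L,x)\leq\e^xp_1(0)|\Lambda_L|$, and this number vanishes unless $\lambda_1^\omega(\Lambda_L)\leq x$. Taking expectations and letting $\Lambda\nearrow\R^d$ proves the upper bound.

For the lower bound, consider the cubes $\Lambda_L+4Lk\subset\Lambda$ with lowest eigenvalue at most $\lambda-A_0L^{-\alpha}$. Let $g$ be a linear combination of their ground states. The cross terms in $\fh_{\mathbf q}(g)$ are bounded by
\[
\iint_{|x-y|>L}|g(x)g(y)|\nu(x-y)\,dx\,dy\leq A_0L^{-\alpha}\|g\|_2^2.
\]
Hence $N^\omega(\Lambda,\lambda)$ is at least the number of such cubes. Take expectations again.
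\end{proof}

\subsection{The periodic operator and comparison with step potentials}

The function $\Wp$ is in the Kato class. Indeed, write $W$ as a compactly supported part $W'$ plus a part whose periodisation is bounded. For a given $x$, boundedly many translates of $W'$ lie near $x$. The remaining ones contribute at most $C\|W'\|_1$ to $P_u\Wp(x)$, because $p_u$ is symmetric decreasing with integral one.

Let $\varphi_s\geq0$ be the ground state of $\Phi(-\Delta)+s\Wp$ on the unit torus, normalised there and extended periodically. We claim that
\begin{equation}\label{eq:phi}
\|\varphi_s-1\|_\infty\to0,\qquad s\searrow0.
\end{equation}
The constant trial function gives $E(s)\leq s$. So $\varphi_s\to1$ in $L^2$ of the torus, by the spectral gap of $\Phi(-\Delta)$ there. By {\bf(B)}, $P_1$ maps $L^2$ of the torus into $L^\infty$. The Feynman--Kac formula gives first $\varphi_s\leq\e^{E(s)}P_1\varphi_s\leq C$, and then
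\[
|\varphi_s-\e^{E(s)}P_1\varphi_s|\leq Cs\sup_x\int_0^1P_u\Wp(x)\,du\leq Cs.
\]
Since $P_1\varphi_s\to1$ uniformly, \eqref{eq:phi} follows.

Testing the eigenvalue equation against $1$ now gives $E(s)\sim s$. The function $E$ is concave, and $E(s')\leq E(s)-(s-s')\int_{Q_0}\Wp\varphi_s^2$. So it is continuous and strictly increasing near zero.

Let $s$ be so small that $\frac12\leq\varphi^2\leq2$, where $\varphi=\varphi_s$. Since $\varphi$ has finite energy on the torus, multiplication by $\varphi^{\pm1}$ preserves $\cD$. For $f\in\cD$ we integrate the identity
\[
(f\varphi(x)-f\varphi(y))^2=(\varphi(x)-\varphi(y))(f^2\varphi(x)-f^2\varphi(y))+\varphi(x)\varphi(y)(f(x)-f(y))^2
\]
and its analogue for gradients. We then test the eigenvalue equation against the periodisation of $f^2\varphi$. This gives
\begin{multline}\label{eq:gs}
\cE(f\varphi)+\int(s\Wp-E(s))f^2\varphi^2\\
=b\int\varphi^2|\nabla f|^2+\frac12\iint\varphi(x)\varphi(y)(f(x)-f(y))^2\nu(x-y)\,dx\,dy.
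\end{multline}
In particular $\Phi(-\Delta)+s\Wp\geq E(s)$ on $L^2(\R^d)$.

For $|\eta|<1$ and bounded $v$ define
\[
J^s_\eta(v,f)=(1+\eta)\cE(f)+\int\big(v-s+\eta|v-s|\big)f^2.
\]
This is nondecreasing in $\eta$ and in $v$. To a sequence $\mathbf v$ we associate the step function $\bar v=\sum_iv_i\one_{Q_i}$.

\begin{proposition}\label{prop:comp}
Let $\eta\in(0,1)$ and let $s_1>0$ be small enough. Then for all $s\in(0,s_1]$, all $\mathbf v\in[0,s_1]^{\Z^d}$ and all nonnegative $f\in\cD$,
\[
J^s_{-\eta}(\bar v,f)\leq\fh_{\mathbf v}(f\varphi_s)-E(s)\|f\varphi_s\|_2^2\leq J^s_\eta(\bar v,f).
\]
\end{proposition}

\begin{proof}
Put $m_i=\|f\|_{L^2(Q_i)}$. We first show that
\begin{equation}\label{eq:poinc}
\sum_i\int(W_i+\one_{Q_i})(f-m_i)^2\leq C\cE(f).
\end{equation}
If $\hat h$ is supported in $[-\pi,\pi]^d$, then $\sum_ih(i)^2=\|h\|_2^2$. Since $|\e^{{\rm i}t}-1|^2\leq4|t|^\alpha$, we get
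\[
\sum_i\int W_i\,(f^\flat-f^\flat(i))^2=\int W(y)\|f^\flat(\cdot+y)-f^\flat\|_2^2\,dy\leq4\cE_\alpha(f^\flat)\int W(y)|y|^\alpha dy.
\]
The last integral is finite by {\bf(W)}. Form boundedness gives $\int\Wp(f^\sharp)^2\leq C(\cE(f^\sharp)+\|f^\sharp\|_2^2)$. The same estimates hold with $\one_{Q_0}$ in place of $W$. By \eqref{eq:split}, this proves \eqref{eq:poinc} with $f^\flat(i)$ in place of $m_i$. As $f\geq0$, it also holds with $|f^\flat(i)|$. Finally $\big|m_i-|f^\flat(i)|\big|\leq\|f-f^\flat(i)\|_{L^2(Q_i)}$, and \eqref{eq:poinc} follows.

We use the elementary inequality
\begin{equation}\label{eq:elem}
|x^2-y^2|\leq\eta x^2+(1+\eta^{-1})(x-y)^2.
\end{equation}
Together with \eqref{eq:phi} and $\int W=1$, it gives for small $s$
\[
\Big|\int W_if^2\varphi_s^2-m_i^2\Big|\leq\eta m_i^2+C_\eta\int W_i(f-m_i)^2.
\]
Multiply by $|v_i-s|\leq s_1$ and sum. By \eqref{eq:poinc}, $\sum_i(v_i-s)\int W_if^2\varphi_s^2$ differs from $\int(\bar v-s)f^2$ by at most $\eta\int|\bar v-s|f^2+CC_\eta s_1\cE(f)$. By \eqref{eq:phi}, the right-hand side of \eqref{eq:gs} differs from $\cE(f)$ by at most $\frac\eta2\cE(f)$. It remains to require $CC_\eta s_1\leq\eta/2$.
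\end{proof}

\section{The upper bound for the IDS}\label{sec:upper}

\subsection{The rate function and the statement of the upper bound}

We need the minimal volume that carries a state of energy $s$:
\[
\cV(s)=\inf\{|\{f\neq0\}|:\ \|f\|_2=1,\ \cE(f)\leq s\}.
\]
By \eqref{eq:rearr} it suffices to consider functions supported in centred balls.

\begin{lemma}\label{lem:rate}
\begin{itemize}
\item[(a)] For small $s$ we have $\cV(s)\asymp s^{-d/\alpha}$ and
\[
cs^{-d/\alpha}G(4s)\leq I(s)\leq Cs^{-d/\alpha}G(s/2).
\]
Moreover $I(\rho^2s)\leq\rho^{-d}I(s)$ for $\rho\geq1$.
\item[(b)] For every $\eps\in(0,1)$ there is $\kappa\in(0,1)$ such that, for small $s$, $\cV((1-\kappa)s)\leq(1+\eps)\cV(s)$ and
\[
\|f\|_2=1,\quad\cE(f)\leq(1+\kappa)s,\quad\int_{D^c}f^2\leq\kappa\quad\Longrightarrow\quad|D|\geq(1-\eps)\cV(s).
\]
\item[(c)] If $G$ is slowly varying at zero, in particular if $F(0)>0$, then $I(s)\sim G(s)\cV(s)$.
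\end{itemize}
\end{lemma}

\begin{proof}
(a) The bounds for $\cV$ follow from Lemma \ref{lem:basic}(c) and from dilating a fixed test function. For the upper bound on $I$, take $v=s/2$ on a ball of volume $2\cV(s/2)$ and $v=\infty$ elsewhere. For the lower bound, let $\cE(f)+\int vf^2\leq2s$ with $f$ normalised. Half of the mass of $f^2$ lies in $\{v\leq4s\}$, so this set has measure at least $cs^{-d/\alpha}$. The last claim follows from $\Sigma(v(\rho\,\cdot))\leq\rho^2\Sigma(v)$.

(b) Let $f$ be normalised, supported in $B_R$, with $\cE(f)\leq s$. Let $k$ be a fixed smooth, compactly supported probability density, and put $g=(f*k)_\rho$ with $\rho>1$. The characteristic function of $k$ has modulus at most $1-c$ on $\{|\xi|\geq1\}$. With \eqref{eq:gain} this gives $\cE(g)\leq(1-2\kappa)s$ for some $\kappa=\kappa(\rho)>0$. Also $\|g\|_2^2\geq1-Cs$, and $g$ is supported in $B_{\rho(R+C)}$. Since $R\to\infty$ as $s\searrow0$, the first claim follows by taking $\rho$ close to $1$.

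For the second claim, assume $|D|<\infty$ and put $g=(|f|-t)_+$ with $t^2=\kappa^{1/2}/|D|$. Then
\[
|\{g\neq0\}|\leq(1+\kappa^{1/2})|D|,\qquad\|g\|_2\geq(1-\kappa)^{1/2}-\kappa^{1/4},\qquad\cE(g)\leq(1+\kappa)s.
\]
After decreasing $\kappa$, the second claim follows from the first.

(c) Taking $v=\kappa s$ on a ball gives $I(s)\leq G(\kappa s)\cV((1-\kappa)s)$. Conversely, if $\Sigma(v)\leq s$, then (b) applies to $D=\{v\leq2s/\kappa\}$. Hence $I(s)\geq(1-\eps)G(2s/\kappa)\cV(s)$.
\end{proof}

\begin{theorem}\label{th:upper}
Under {\bf(B)}, {\bf(Q)} and {\bf(W)}, $\ \limsup_{s\searrow0}\log\ell(E(s))/I(s)\leq-1$.
\end{theorem}

\subsection{A virial inequality and the stability of the variational problem}

The next lemma says that, for a monotone radial potential, the fluctuation of the potential in the ground state is controlled by the kinetic energy.

\begin{lemma}\label{lem:virial}
Let $U$ be bounded and radially nondecreasing. Suppose that $\mu=\Sigma(U)$ is attained by a normalised symmetric decreasing function $h$. Then
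\[
\int|U-\mu|h^2\leq C_0\,\cE(h),
\]
where $C_0$ does not depend on $U$.
\end{lemma}

\begin{proof}
Let $X,Y$ be independent points with density $h^2$, and let $p(t)=\mathbb P[|X|<t]$. Choose $t_1,t_2$ with $p(t_1)=\frac14$ and $p(t_2)=\frac34$. Since $p(t)/t^d$ is nonincreasing, $t_2\geq3^{1/d}t_1$. Let $\zeta$ be the radial function which equals $1$ on $B_{t_1}$, vanishes outside $B_{t_2}$, and is linear in $|x|$ in between. It is $(C/t_2)$-Lipschitz, so Lemma \ref{lem:basic}(a),(c) gives
\[
\cE(\zeta h)\leq2\cE(h)+C\Phi(t_2^{-2})\leq C\cE(h).
\]
By the definition of $\mu$, and since $\mu\geq\int Uh^2$,
\[
\cE(\zeta h)\geq\int(\mu-U)\zeta^2h^2\geq\tfrac12\,\mathbb E\big[(U(X)-U(Y))(\zeta^2(Y)-\zeta^2(X))\big].
\]
The product under the expectation is nonnegative. Let $t_0$ be the radius at which $\zeta^2=\frac12$, and let $u_0$ be the value of $U$ there. On each of the events $\{|X|>t_0,\,|Y|<t_1\}$ and $\{|X|<t_0,\,|Y|>t_2\}$ the product is at least $\frac12|U(X)-u_0|$. Therefore $\int|U-u_0|h^2\leq16\cE(\zeta h)\leq C\cE(h)$. Finally $|\mu-u_0|\leq\cE(h)+\int|U-u_0|h^2$.
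\end{proof}

When $F(0)=0$, so that $G(s)\to\infty$ as $s\searrow0$, we work at the length scale
\[
L=L(s)=\Big\lceil\big(I(s)\,G(8s)^{-1/2}\big)^{1/d}\Big\rceil.
\]
By Lemma \ref{lem:rate}(a),
\begin{equation}\label{eq:L}
L^{-\alpha}=o(s),\qquad I(s)/G(8s)=o(L^d),\qquad L^d=o(I(s)).
\end{equation}

\begin{proposition}\label{prop:stab}
Let $F(0)=0$. For every $\eps\in(0,1)$ there is $\eta\in(0,\frac15]$ with the following property. Fix $A>0$ and a sufficiently small $s_1>0$, and then let $s$ be sufficiently small. Suppose that $v:\R^d\to[0,s_1]$ and a normalised $f$ satisfy
\[
S:=\int_{\{v<s_1\}}G(v)\leq2I(s),\qquad J^s_{-\eta}(v,f)\leq AL^{-\alpha}.
\]
Then there are a radially nondecreasing $w:\R^d\to[0,s_1]$ and a normalised nonnegative $g\in\cD$, supported in $\overline B_{L/2}$, such that
\[
J^s_\eta(w,g)\leq-AL^{-\alpha},\qquad\int_{B_{3L}}G(w)\leq(1+\eps)^dS+\eps I(s).
\]
In particular $(1-\eps)I(s)\leq(1+\eps)^dS$.
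\end{proposition}

\begin{proof}
Put $c_\eps=\frac12(1-(1+\eps)^{-\vartheta})$ and $\eta=\min\{\frac15,\,c_\eps/(2+10C_0)\}$.

\emph{Step 1: a symmetric ground state.} Since $G(s_1)>0$, the set $\{v<s_1\}$ has finite measure. By \eqref{eq:rearr} we may assume that $v=v_*$. Let
\[
U=\frac{v-s-\eta|v-s|}{1-\eta},\qquad\mu=\Sigma(U).
\]
Then $U$ is radially nondecreasing, and
\begin{equation}\label{eq:U}
-2s\leq U\leq s_1,\qquad v-3s\leq U,\qquad v-s+\eta|v-s|\leq U+5\eta|U|.
\end{equation}
The hypothesis and \eqref{eq:L} give $-2s\leq\mu\leq2AL^{-\alpha}\leq s$. Outside a ball $U$ equals $s_1-s>\mu$. A bounded compactly supported potential is a relatively compact perturbation of $\Phi(-\Delta)$, so $\mu$ is an eigenvalue of $\Phi(-\Delta)+U$. By \eqref{eq:rearr} it has a normalised symmetric decreasing eigenfunction $h$. Put $\tau=\cE(h)$.

\emph{Step 2: the kinetic energy dominates $L^{-\alpha}$.} By \eqref{eq:U}, $\int vh^2\leq4s$. So half of the mass of $h^2$ lies in $\{v\leq8s\}$. This set has measure at most $2I(s)/G(8s)=o(L^d)$. Lemma \ref{lem:basic}(c) and {\bf(B)} give
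\begin{equation}\label{eq:tau}
L^{-\alpha}=o(\tau),
\end{equation}
uniformly in $v$.

\emph{Step 3: dilation.} We have $|U-\mu|\leq2s_1$. The eigenvalue equation and Lemma \ref{lem:virial} give
\[
\int_{|\xi|>1}\Psi|\hat h|^2\leq\frac{\|(U-\mu)h\|_2^2}{\Phi(1)}\leq\frac{2s_1C_0}{\Phi(1)}\,\tau\leq\frac\tau2
\]
if $s_1$ is small. Hence $\cE(h_{1+\eps})\leq(1-c_\eps)\tau$, by \eqref{eq:gain}. Let $w(x)=v(x/(1+\eps))$. We have $\int Uh^2=\mu-\tau$, and $\int|U|h^2\leq C_0\tau+|\mu|$ by Lemma \ref{lem:virial}. Using \eqref{eq:U} and $\mu+5\eta|\mu|\leq2\mu_+$, we get
\[
J^s_\eta(w,h_{1+\eps})\leq(1+\eta)(1-c_\eps)\tau+\mu-\tau+5\eta(C_0\tau+|\mu|)\leq-\tfrac12c_\eps\tau+4AL^{-\alpha}.
\]

\emph{Step 4: localisation.} Lemma \ref{lem:basic}(b) replaces $h_{1+\eps}$ by a function $g$ supported in a ball of radius $L/2$, and increases $J^s_\eta$ by at most $CL^{-\alpha}$. By \eqref{eq:tau}, $J^s_\eta(w,g)<-AL^{-\alpha}$ for small $s$. Passing to $g^*$, truncating at a high level and normalising, we obtain the required $g$. Next,
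\[
\int_{B_{3L}}G(w)\leq(1+\eps)^dS+G(s_1)|B_{3L}|,
\]
and the last term is $o(I(s))$ by \eqref{eq:L}. Finally $J^s_0(w,g)<0$. So the function equal to $w$ on $B_{3L}$ and to $\infty$ elsewhere is admissible in \eqref{eq:I}, which gives the last assertion.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:upper}}

Let $\eta$ and $s_1$ be as in Proposition \ref{prop:comp}, let $L$ be an integer, and let $s$ be small. By Lemma \ref{lem:ids}, $\ell(E(s))\leq C\Q[\mathcal B]$, where
\[
\mathcal B=\{\lambda_1^\omega(\Lambda_L)\leq E(s)+A_0L^{-\alpha}\}.
\]
On $\mathcal B$ there is a nonzero Lipschitz function $g\geq0$, supported in $\Lambda_L$, whose Rayleigh quotient is at most $E(s)+2A_0L^{-\alpha}$. Put $v_i=q_i\wedge s_1$ and $f=g/\varphi_s$, and scale $g$ so that $f$ is normalised. Proposition \ref{prop:comp} gives
\begin{equation}\label{eq:event}
J^s_{-\eta}(\bar v,f)\leq4A_0L^{-\alpha}.
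\end{equation}

\subsubsection*{The case $F(0)=0$}
Fix $\eps\in(0,1)$. Take $\eta$ from Proposition \ref{prop:stab}, $A=4A_0$, $L=L(s)$, and $s_1$ small enough for both propositions. Changing $\bar v$ to $s_1$ on the cubes $Q_i$ that miss $\Lambda_L$ does not affect \eqref{eq:event}. After this change,
\[
\int_{\{\bar v<s_1\}}G(\bar v)\leq X:=\sum_{|i|_\infty\leq L}G(q_i).
\]
Either $X>2I(s)$, or Proposition \ref{prop:stab} applies. In both cases $X\geq(1-\eps)(1+\eps)^{-d}I(s)$ on $\mathcal B$.

For every distribution, $\Q[F(q)\leq u]\leq u$. Hence $\mathbb E^\Q\e^{(1-\eps)G(q)}\leq\int_0^1u^{\eps-1}du=1/\eps$. Markov's inequality gives
\[
\Q[\mathcal B]\leq\eps^{-(2L+1)^d}\exp\big(-(1-\eps)^2(1+\eps)^{-d}I(s)\big).
\]
Since $L^d=o(I(s))$ and $\eps$ is arbitrary, the theorem follows in this case.

\subsubsection*{The case $F(0)>0$}
Fix a small $\eps>0$ and take $\kappa$ from Lemma \ref{lem:rate}(b). Let $L=\lceil Ms^{-1/\alpha}\rceil$. If $\eta$ is small and $M$ is large, then \eqref{eq:event} implies
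\[
\cE(f)+\int\bar vf^2\leq(1+\kappa)s.
\]
We also require $G(s_1)\geq(1-\eps)G(0)$.

Fix an integer $n$, and partition $\R^d$ into cubic blocks $P$, each made of $n^d$ cubes $Q_i$. Let $f_P$ be the mean of $f$ over $P$. Since $\|f(\cdot+z)-f\|_2^2\leq C(1+|z|^2)\cE(f)$,
\[
\sum_P\int_P(f-f_P)^2\leq n^{-d}\int_{|z|_\infty\leq n}\|f(\cdot+z)-f\|_2^2\,dz\leq C_ns.
\]
Let $P'$ be the union of the cubes $Q_i\subset P$ with $q_i>s_1$. Call $P$ \emph{clear} if $|P'|\leq\eps|P|$. If $P$ is not clear, then
\[
\int_Pf^2\leq\frac4\eps\int_{P'}f^2+\Big(2+\frac4\eps\Big)\int_P(f-f_P)^2.
\]
Also $\sum_P\int_{P'}f^2\leq2s/s_1$. So the mass of $f^2$ outside the clear blocks is $O(s)$. By Lemma \ref{lem:rate}(b), for small $s$ at least $(1-\eps)\cV(s)n^{-d}$ of the blocks meeting $\Lambda_L$ are clear.

There are at most $CM^d\cV(s)n^{-d}$ blocks meeting $\Lambda_L$. They are clear independently, each with probability at most $\exp(-n^d\beta_\eps)$, where
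\[
\beta_\eps=(1-\eps)^2G(0)+\eps\log\eps+(1-\eps)\log(1-\eps)>0.
\]
A union bound over the sets of clear blocks gives
\[
\log\Q[\mathcal B]\leq\big(CM^dn^{-d}-(1-\eps)\beta_\eps\big)\cV(s).
\]
Let $s\searrow0$, then $n\to\infty$, then $\eps\searrow0$, and use Lemma \ref{lem:rate}(c). \qed

\section{The lower bound for the IDS}\label{sec:lower}

For the lower bound we must realise a nearly optimal profile by the lattice variables. The only obstacle is a narrow and very expensive well at its centre. If $\alpha<d$, such a well can be filled in at negligible loss of energy. Under {\bf(C)} it can be averaged over unit cubes at no extra cost.

\begin{theorem}\label{th:lower}
Assume {\bf(B)}, {\bf(Q)} and {\bf(W)}, and let $\theta\in(0,1]$. If $\theta<1$, or $\alpha<d$, or {\bf(C)} holds, then
\[
\liminf_{s\searrow0}\frac{\log\ell(E(s))}{I(\theta s)}\geq-1.
\]
\end{theorem}

\begin{proof}
We use the following consequence of {\bf(W)}. Let $g$ be supported in $\overline B_R$ with $\|g\|_2^2\leq2$, and let $R'$ be large. Then, with probability at least $\frac12$,
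\begin{equation}\label{eq:far}
\sum_{|i|>R+R'}q_i\int W_ig^2\leq o\big((R')^{-\alpha}\big),
\end{equation}
where the bound is deterministic. Indeed, the sum vanishes if $W$ has compact support, and otherwise its mean is at most $C(R')^{d-\beta}$. This event is independent of the $q_i$ with $|i|\leq R+R'$.

\emph{The case $F(0)>0$.} It suffices to take $\theta=1$. Fix $\eps>0$. By Lemma \ref{lem:rate}(b) there are $\kappa>0$ and, for small $s$, a normalised $g\in\cD$ supported in $\overline B_R$ with
\[
\cE(g)\leq(1-\kappa)s,\qquad|B_R|\leq(1+\eps)\cV(s),\qquad R\asymp s^{-1/\alpha}.
\]
Suppose that $q_i=0$ for $|i|\leq(1+\eps)R$ and that \eqref{eq:far} holds with $R'=\eps R$. Then $\fh_{\mathbf q}(g)\leq(1-\kappa+o(1))s$. Apply Lemma \ref{lem:ids} with $L=\lceil Ms^{-1/\alpha}\rceil$ and $M$ large. Since $E(s)\sim s$, we obtain
\[
\log\ell(E(s))\geq-(1+o(1))(1+\eps)^{d+1}G(0)\cV(s).
\]
Lemma \ref{lem:rate}(c) finishes this case.

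\emph{The case $F(0)=0$.} Fix $\eps\in(0,1)$ and take $\eta$ from Proposition \ref{prop:stab}. Put $\eta'=\eta/3$, $A=2A_0+1$, $s'=\theta s$ and $L=L(s')$. Let $s_1$ be small enough for Proposition \ref{prop:stab}, and for Proposition \ref{prop:comp} with $\eta'$.

Choose $v$ with $\Sigma(v)\leq s'$ and $\int G(v)\leq(1+\eps)I(s')$. Proposition \ref{prop:stab}, applied to $v\wedge s_1$ at the level $s'$, gives $w$ and $g$ with
\begin{equation}\label{eq:wg}
J^{s'}_\eta(w,g)\leq-AL^{-\alpha},\qquad\int_{B_{3L}}G(w)\leq\big((1+\eps)^{d+1}+\eps\big)I(s').
\end{equation}
We claim that there is a sequence $\mathbf u\in[0,s_1]^{\Z^d}$ such that
\begin{equation}\label{eq:claim}
J^s_{\eta'}(\bar u,g)\leq J^{s'}_\eta(w,g),\qquad\sum_{|i|\leq2L}G(u_i)\leq(1+\eps)^d\int_{B_{3L}}G(w).
\end{equation}

Assume this for the moment. Suppose that $q_i\leq u_i$ for $|i|\leq2L$, and that \eqref{eq:far} holds for $g\varphi_s$ with $R=R'=L$. Proposition \ref{prop:comp} gives
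\[
\fh_{\mathbf q}(g\varphi_s)-E(s)\|g\varphi_s\|_2^2\leq-(A-1)L^{-\alpha}.
\]
Since $\|g\varphi_s\|_2^2\leq2$, it follows that $\lambda_1^\omega(\Lambda_L)\leq E(s)-A_0L^{-\alpha}$. By Lemma \ref{lem:ids},
\[
\ell(E(s))\geq cL^{-d}\exp\Big(-\sum_{|i|\leq2L}G(u_i)\Big).
\]
The theorem then follows from \eqref{eq:wg}, \eqref{eq:claim} and \eqref{eq:L}. It remains to prove the claim.

\emph{Suppose that $\theta<1$ or $\alpha<d$.} Regard $w$ as a function of the radius. Put $R=\sqrt d/\eps$ and $u_i=\inf_{x\in Q_i}w(|x|\vee R)$. Then
\[
\bar u(x)\geq w\big((|x|-\sqrt d)\vee R\big)\geq w\big(|x|/(1+\eps)\big),
\]
which gives the second inequality in \eqref{eq:claim}.

By \eqref{eq:wg}, $\cE(g)+\int wg^2\leq s$. So $\int_{B_R}g^2\to0$ by Lemma \ref{lem:basic}(c), and therefore $w(R)\leq2s$ for small $s$. Hence $\bar u\leq w+2s\one_{B_R}$. The function $x\mapsto x+\eta'|x|$ has slopes between $\frac12$ and $2$, so
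\[
J^s_{\eta'}(\bar u,g)\leq J^{s'}_\eta(w,g)-(\eta-\eta')\cE(g)-\tfrac12(1-\theta)s+4s\int_{B_R}g^2.
\]
By Lemma \ref{lem:basic}(c), the last term is $o(s)$, and it is $o(\cE(g))$ if $\alpha<d$. This proves \eqref{eq:claim}.

\emph{Suppose that $\theta=1$ and {\bf(C)} holds.} Put $u_i=\int_{Q_i}w$. If $s_1$ is small, Jensen's inequality for $G_1$ gives $G(u_i)\leq(1+\eps)\int_{Q_i}G(w)$. This is enough for the second inequality in \eqref{eq:claim}.

Let $Y=w-s+\eta'|w-s|$ and $m_i=\|g\|_{L^2(Q_i)}$. Note that $|Y|\leq2|w-s|\leq2s_1$. By convexity of $x\mapsto x+\eta'|x|$, followed by \eqref{eq:elem} and \eqref{eq:poinc},
\begin{align*}
J^s_{\eta'}(\bar u,g)&\leq(1+\eta')\cE(g)+\sum_i\int_{Q_i}Ym_i^2\\
&\leq(1+\eta'+C_{\eta'}s_1)\cE(g)+\int(Y+\eta'|Y|)g^2\leq J^s_\eta(w,g),
\end{align*}
provided that $C_{\eta'}s_1\leq2\eta'$. This proves \eqref{eq:claim}.
\end{proof}

\section{The asymptotics of the IDS}\label{sec:asymp}

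\subsection{Proof of Theorem \ref{th:main}}

Part (a) and the first claim of (b) follow from Theorems \ref{th:upper} and \ref{th:lower} with $s=s_\lambda$. Next, $s_\lambda\sim\lambda$ and $I(\rho^2s)\leq\rho^{-d}I(s)$. So there is $c(\eps)>0$ such that, for small $\lambda$,
\[
I((1+\eps)\lambda)\leq(1-c(\eps))I(s_\lambda),\qquad I\big((1-\tfrac\eps2)s_\lambda\big)\leq(1-c(\eps))I((1-\eps)\lambda).
\]
The rest of (b) follows from Theorem \ref{th:upper} and from Theorem \ref{th:lower} with $\theta=1-\eps/2$.

We turn to (c). If $\alpha\geq d$, every well has a bound state \cite{CMS}: $\Sigma(-t\one_D)<0$ for every ball $D$ and every $t>0$. To see this, note that $Z_\delta=\int_{\delta<|\xi|<1}\Psi^{-1}\to\infty$ as $\delta\searrow0$. The function with Fourier transform $(Z_\delta\Psi)^{-1}\one_{\{\delta<|\xi|<1\}}$ has energy $1/Z_\delta\to0$, and it converges locally uniformly to a positive constant.

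Fix a small $a_0>0$ and put $a_n=2^{-n}a_0$. Let $q$ take only the values $a_n$, with $F(a_n)=\e^{-g_n}$. The numbers $0=g_0<g_1=1<g_2<\cdots$ will be chosen below.

For $n\geq1$ let $D_n$ be a ball of volume $1/n$. Choose a normalised $f_n$, supported in a ball $D_n'\supset D_n$, with
\[
x_n:=a_{n+1}\int_{D_n}f_n^2-\cE(f_n)>0,
\]
and put $t_n=a_n-x_n\in(a_{n+1},a_n)$. The profile equal to $a_{n+1}$ on $D_n$, to $a_n$ on $D_n'\setminus D_n$ and to $\infty$ elsewhere shows that
\[
I(t_n)\leq g_{n+1}/n+|D_n'|g_n.
\]

Let $\delta_n=\frac12(E(a_n)-E(t_n))>0$. Choose $L$ with $A_0L^{-\alpha}<\delta_n$, and then $R$ with $a_n\sum_{|i|>R}W_i\leq\delta_n$ on $\Lambda_L$. If $q_i\geq a_n$ for all $|i|\leq R$, then \eqref{eq:gs} gives
\[
\lambda_1^\omega(\Lambda_L)\geq E(a_n)-\delta_n>E(t_n)+A_0L^{-\alpha}.
\]
Since $\Q[q<a_n]=\e^{-g_{n+1}}$, Lemma \ref{lem:ids} gives $\ell(E(t_n))\leq C_n\e^{-g_{n+1}}$. Neither $C_n$ nor $D_n'$ depends on the distribution of $q$. We now choose recursively
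\[
g_{n+1}=\max\{g_n+1,\ n|D_n'|g_n,\ 2\log C_n\}.
\]
Then $\log\ell(E(t_n))/I(t_n)\leq-n/4$. \qed

\subsection{The limiting variational problem}

We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\int|f|^{2+2\alpha/d}\leq C\cE_\alpha(f)\|f\|_2^{2\alpha/d}.
\end{equation}
For normalised $f$, Jensen's inequality gives
\[
\|f\|_{2\gamma/(1+\gamma)}^{2\gamma}\geq\exp\Big(-\int f^2\log f^2\Big)\geq\Big(\int|f|^{2+2\alpha/d}\Big)^{-d/\alpha}.
\]
Hence $K_\gamma>0$ for all $\gamma\in(0,\infty]$.

We treat the cases $\gamma\in(0,\infty]$ together. For $\gamma<\infty$ put $a(s)=s$ and $\psi(u)=(1+u)^{-\gamma}$, $u>-1$. For $\gamma=\infty$, which refers to Theorem \ref{th:explicit}(b), put $\psi(u)=\e^{-u}$, $u\in\R$. Since $G$ is monotone,
\begin{equation}\label{eq:psi}
G(s+ua(s))/G(s)\to\psi(u)\quad\text{locally uniformly on the domain of }\psi.
\end{equation}
Let $D$ be a ball, and let $u$ be a measurable function on $D$ with values in a compact subset of the domain of $\psi$. Call $(D,u)$ \emph{admissible} if $\cE_\alpha(f)+\int uf^2<0$ for some normalised $f\in C_c^\infty(D)$.

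\begin{lemma}\label{lem:K}
For $\gamma\in(0,\infty]$, $K_\gamma$ is the infimum of $\int_D\psi(u)$ over admissible pairs.
\end{lemma}

\begin{proof}
Fix $f$. The inequalities of H\"older (for $\gamma<\infty$) and Jensen (for $\gamma=\infty$) bound $\int_D\psi(u)$ from below by
\[
\|f\|_{2\gamma/(1+\gamma)}^{2\gamma}\,(1-\cE_\alpha(f))^{-\gamma}\qquad\text{and}\qquad\exp\Big(\cE_\alpha(f)-\int f^2\log f^2\Big),
\]
respectively. In the first case necessarily $\cE_\alpha(f)<1$. These bounds are approached as $t\searrow0$ by $1+u=c_t(f^2+t)^{-1/(1+\gamma)}$ and by $u=c_t-\log(f^2+t)$, with suitable constants $c_t$. It remains to optimise over the dilations $f_\rho$. This amounts to minimising $y^{-d/\alpha}(1-y)^{-\gamma}$, respectively $y^{-d/\alpha}\e^y$, over $y=\cE_\alpha(f_\rho)$.
\end{proof}

\begin{lemma}\label{lem:potter}
\begin{itemize}
\item[(a)] Let $\gamma=\infty$ and $p>0$. For small $s$ and $1\leq y\leq s/a(s)$, we have $G(s-ya(s))\geq c_py^pG(s)$.
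\item[(b)] Condition {\bf(C)} holds for every $\gamma\in[0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\eps>0$ and write $s^-=s-a(s)$. For small $s$ we have $G(s^-)\geq2G(s)$ and $a(s^-)\leq(1+\eps)a(s)$. Indeed, if the second inequality failed along a sequence, then along it
\[
G(s)\sim G(s^-+a(s^-))\leq G(s+\eps a(s))\sim\e^{-\eps}G(s),
\]
which is impossible. Put $t_0=s$ and $t_{k+1}=t_k^-$. Then $G(t_k)\geq2^kG(s)$, so $t_k\searrow0$ and $G(0)=\infty$. If $t_{k+1}<s-ya(s)\leq t_k$, then $y\leq(1+\eps)^{k+1}/\eps$ and $G(s-ya(s))\geq2^kG(s)$. Choose $\eps$ with $(1+\eps)^p\leq2$.

(b) We show that the greatest convex minorant of $G$ is asymptotic to $G$. For $\gamma=0$, use the affine minorants $x\mapsto G(Ms)(1-x/(Ms))$ at $x=s$, with $M$ large. For $\gamma>0$ it suffices to show that, for fixed $\eps>0$ and small $s$,
\[
G(s+ua(s))\geq(1-\eps)G(s)(1+\psi'(0)u)\quad\text{whenever }s+ua(s)>0.
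\]
This is trivial when the right-hand side is negative. On compact subsets of the domain of $\psi$ it follows from \eqref{eq:psi} and the convexity of $\psi$. If $\gamma<\infty$ and $u$ is close to $-1$, it follows from the monotonicity of $G$, because $\psi(-1+)=\infty$. If $\gamma=\infty$ and $u$ is large and negative, it follows from (a) with $p=2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:explicit}}

Write $a=a(s)$, with $a(s)=s$ also for $\gamma=0$, and put $r=(c_\Phi/a)^{1/\alpha}$. By Lemma \ref{lem:potter}(b), Theorem \ref{th:main}(a) and $s_\lambda\sim\lambda$, it is enough to prove that
\begin{equation}\label{eq:goal}
I(s)\sim K_\gamma\,r^dG(s).
\end{equation}
For $f\in C_c^\infty$ we have $\cE(f_r)/a\to\cE_\alpha(f)$. This follows from dominated convergence, since $\Psi(\xi/r)\leq(1+|\xi|^2)\Phi(r^{-2})$.

Fix a small $\eps>0$, and choose $\xi_0>0$ with $\Psi(\xi)\geq(1-\eps)c_\Phi|\xi|^\alpha$ for $|\xi|\leq\xi_0$. For a normalised $f$, let $f^\circ$ be its part with frequencies $|\xi|\leq\xi_0$. Then
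\begin{equation}\label{eq:low}
(1-\eps)c_\Phi\cE_\alpha(f^\circ)\leq\cE(f),\qquad\|f-f^\circ\|_2^2\leq\cE(f)/\Phi(\xi_0^2).
\end{equation}

\subsubsection*{The case $\gamma=0$}
By Lemma \ref{lem:rate}(c) we must show that $\cV(s)\sim K_0r^d$. The upper bound follows by dilating test functions. For the form $\cE_\alpha$ itself, the minimal volume at energy $s$ is exactly $K_0s^{-d/\alpha}$, by rearrangement and scaling. If $\cE(f)\leq s$, then by \eqref{eq:low} the function $f^\circ$ has mass $o(1)$ outside $\{f\neq0\}$. Lemma \ref{lem:rate}(b), applied to the form $\cE_\alpha$ and to $f^\circ/\|f^\circ\|_2$, gives the lower bound as $\eps\searrow0$.

\subsubsection*{The case $\gamma\in(0,\infty]$}
Let $(D,u)$ be admissible. Put $v(x)=s+au(x/r)$ on $rD$ and $v=\infty$ elsewhere. Then $\Sigma(v)\leq s$ for small $s$. By \eqref{eq:psi} and Lemma \ref{lem:K}, $\limsup I(s)/(r^dG(s))\leq K_\gamma$.

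For the converse, let $\Sigma(v)\leq s$ and $\int G(v)\leq2K_\gamma r^dG(s)$. Put $u=(v-s)/a$, and choose a normalised $f$ with $\cE(f)+a\int uf^2\leq\eps a$. For a large $M$, truncate $u$ as follows:
\[
u_1=(u\vee(\eps-1))\wedge M\quad(\gamma<\infty),\qquad u_1=(u\vee(-M))\wedge M\quad(\gamma=\infty).
\]
We claim that, for large $M$ and small $s$,
\begin{equation}\label{eq:trunc}
(1-\eps)\cE(f)+a\int u_1f^2\leq2\eps a.
\end{equation}
For $\gamma<\infty$ this is clear, because $u\geq-1$. For $\gamma=\infty$ let $Y=a(-u-M)_+\leq s$, so that $au_1\leq au+Y$. Lemma \ref{lem:potter}(a) with $p=2+d/\alpha$ gives
\[
\int Y^{1+d/\alpha}\leq\frac{Ca^{1+d/\alpha}}{M}\int\frac{G(v)}{G(s)}\leq\frac{Ca}M.
\]
Young's inequality, \eqref{eq:GN} and \eqref{eq:split} give, for small $s$,
\[
\int Yf^2\leq2\int Y(f^\flat)^2+2s\|f^\sharp\|_2^2\leq\eps\cE(f)+C_\eps\int Y^{1+d/\alpha}.
\]
This proves \eqref{eq:trunc}.

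By \eqref{eq:trunc}, $\cE(f)\leq C_Ma\to0$, so $\|f-f^\circ\|_2\to0$. Let $\tilde u(x)=u_1(rx)$, and let $h$ be the normalisation of $(f^\circ)_{1/r}$. Then \eqref{eq:low} and \eqref{eq:trunc} give, for small $s$,
\[
(1-\eps)^2\cE_\alpha(h)+\int\tilde uh^2\leq3\eps.
\]
Apply Lemma \ref{lem:basic}(b) to the form $\cE_\alpha$, and mollify. This gives the same inequality, with $4\eps$ on the right, for a normalised $h\in C_c^\infty(D)$. Here $D$ is a ball whose radius depends only on $\eps$.

We now pass to an admissible pair. If $\gamma<\infty$, divide $1+\tilde u$ by $1+5\eps$; if $\gamma=\infty$, subtract $5\eps$ from $\tilde u$. Then dilate by a factor $1+O(\eps)$, chosen so that the coefficient of $\cE_\alpha$ becomes $1$. These operations multiply $\int_D\psi(\tilde u)$ by $1+O(\eps)$, so Lemma \ref{lem:K} gives $\int_D\psi(\tilde u)\geq(1-C\eps)K_\gamma$.

On $\{u<M\}$ we have $u\leq u_1$, and hence $G(v)\geq(1-o(1))\psi(u_1)G(s)$ by \eqref{eq:psi}. Therefore
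\[
(1-C\eps)K_\gamma\leq(1+o(1))\frac{\int G(v)}{r^dG(s)}+\psi(M)|D|,
\]
uniformly in $v$. Letting $s\searrow0$, then $M\to\infty$, then $\eps\searrow0$, we obtain \eqref{eq:goal}. \qed

\section{Discussion and examples}\label{sec:examples}

\subsection{An atom or polynomial decay at zero}
In both cases $G$ is slowly varying, and Theorem \ref{th:explicit}(a) gives Example \ref{ex}(1). The case of an atom extends the result of \cite{KP1} to general $\Phi$ and to singular or non-compactly supported $W$. For $H^\omega=-\Delta+V^\omega$ with $q$ uniform on an interval $[0,q_+]$ we obtain
\[
\lim_{\lambda\searrow0}\frac{\lambda^{d/2}}{\log(1/\lambda)}\log\ell(\lambda)=-|B_1|\,j_{d/2-1}^{\,d},
\]
where $j_{d/2-1}$ is the first positive zero of the Bessel function of order $d/2-1$. If $\Phi(x)/x^{\alpha/2}$ has no limit at zero, we still have $\log\ell(\lambda)\sim-G(\lambda)\cV(\lambda)$ for slowly varying $G$. This follows from Theorem \ref{th:main}(a) and Lemmas \ref{lem:rate} and \ref{lem:potter}(b).

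\subsection{Exponential decay at zero}
For $G(s)=s^{-\gamma}$, Theorem \ref{th:explicit}(a) gives Example \ref{ex}(2). When $\gamma=1$ and $\alpha=2$, the infimum in $K_\gamma$ is determined by the optimal constant in Nash's inequality. For $d=1$ this inequality reads $\|f\|_2^6\leq\frac{27}{16\pi^2}\|f'\|_2^2\|f\|_1^4$ \cite{CL}, which gives $K_1=2\pi$. So for $-d^2/dx^2+V^\omega$ and $F(s)=\e^{-1/s}$ we have $\log\ell(\lambda)\sim-2\pi\lambda^{-3/2}$.

\subsection{Double-exponential decay at zero}
For $G(s)=\e^{1/s}-1$, Theorem \ref{th:explicit}(b) applies with $a(s)=s^2$. Since $\Wp$ is form bounded, analytic perturbation theory \cite[Ch.~VII]{Kato} gives $E(s)=s-\sigma s^2+O(s^3)$, with $\sigma$ as in Example \ref{ex}(3). Hence $1/s_\lambda=1/\lambda-\sigma+o(1)$, and
\[
\log\ell(\lambda)\sim-K_\infty\,c_\Phi^{d/\alpha}\,\e^{-\sigma}\,\lambda^{-2d/\alpha}\,\e^{1/\lambda}.
\]
The leading term depends on the shape of $W$, and not only on its integral. The power of $\lambda$ is twice the one in \eqref{eq:old}, so \eqref{eq:old} cannot hold here with $D_1=D_2$.

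\subsection{Long-range single-site potentials}
The exponent $d+\alpha$ in {\bf(W)} cannot be lowered; the mechanism is the one found by Pastur \cite{Pas}. Let $F(0)>0$ and $W(x)\asymp(1+|x|)^{-\beta}$ with $d<\beta<d+\alpha$. Take $L=\lceil\lambda^{-1/\alpha}\rceil$ and $R=\delta\lambda^{-1/(\beta-d)}$, so that $R\gg L$. On $\Lambda_L$ we have $V^\omega\geq cR^{-\beta}\sum_{|i|\leq R}q_i$. For small $\delta$, the upper bound of Lemma \ref{lem:ids} and Chernoff's bound give $|\log\ell(\lambda)|\geq cR^d$. This is much larger than $I(s_\lambda)\asymp\lambda^{-d/\alpha}$, so \eqref{eq:main} fails. We do not determine the leading term when $\beta\leq d+\alpha$.

\end{document}
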